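\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\cpx}[1]{\|#1\|}
\newcommand{\dft}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Dst}{\mathscr{D}_{\mathrm{st}}}

\title{Integer Complexity: A Short Proof of Well-Ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cpx{n}$ be the fewest ones from which $n$ can be built by adding and
multiplying, and call $\dft(n)=\cpx{n}-3\log_3 n$ the \emph{defect} of $n$.
Harry Altman proved that the set $\D$ of all defects is well-ordered with order
type $\omega^\omega$, and that $\D\cap[0,k)$ has order type $\omega^k$ for each
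integer $k\ge1$.  We give a short proof of this theorem directly from the
definitions.  A single induction, passing to subsequences, takes the place of
the classification of numbers of small defect, of low-defect polynomials, and of
the theory of well partial orders.  The same argument yields the self-similarity
relation $\overline{\D}'=\overline{\D}+1$ of Altman and Arias de Reyna.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Every positive integer $n$ can be built from copies of $1$ by addition and
multiplication.  The fewest copies that suffice is called the \emph{complexity}
of $n$ and is written $\cpx{n}$.  For example, $\cpx{6}=5$, the minimum being
attained by $(1+1)(1+1+1)$.  The subject goes back to Mahler and Popken
\cite{MP}.  It became widely known through Guy \cite{Guy}, who records
Selfridge's lower bound
\[ \cpx{n}\ge 3\log_3 n. \]
Equality holds for $n=3,9,27,\ldots$.

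\subsection{Main Result}

Altman and Zelinsky \cite{AZ} studied the amount by which $\cpx{n}$ exceeds this
bound.

\begin{defn}
The \emph{defect} of a positive integer $n$ is $\dft(n):=\cpx{n}-3\log_3 n$.  We
write $\D:=\{\dft(n):n\ge1\}$.
\end{defn}

Our aim is a simple proof of the following theorem of Altman
\cite[Theorem~1.3]{Altman}, which is closely tied to earlier conjectures of
Arias de Reyna \cite{Arias}.

\begin{thm}[Altman]
\label{main}
Under the usual ordering of the real numbers, $\D$ is well-ordered and has order
type $\omega^\omega$.  For every integer $k\ge1$, its initial segment
$\D\cap[0,k)$ has order type $\omega^k$.
\end{thm}

The proof in \cite{Altman} starts from two results of \cite{AZ}: a finiteness
theorem for defects bounded away from $1$ from below, and a five-case recursive
classification of the numbers of bounded defect.  It sorts the output of the
classification into families described by \emph{low-defect polynomials}, and
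bounds the degrees of these polynomials.  It then estimates the order type of
each family, using the theorems of De Jongh and Parikh \cite{DJP} on well
partial orders.  The later refinements \cite{bounded,intdft,AA} also rest on
low-defect polynomials, and we know of no earlier proof that avoids them.

The proof given here uses none of this machinery.  It occupies
Sections~\ref{secdft}--\ref{secwo} and assumes only the elementary arithmetic of
ordinals.  Even Selfridge's bound is proved along the way.

\subsection{Tame Sequences}

We enlarge $\D$ to the set $\E$ of defects of all expressions, whether or not
they are shortest for their value.  The defect of a product or a sum of
expressions is given by an exact formula.  From the two formulas we show
(Theorem~\ref{tame}) that every bounded sequence in $\E$ has a subsequence which
is either constant or strictly increasing to a point of
$\E+1:=\{x+1:x\in\E\}$.  We call such a subsequence \emph{tame}.

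Well-ordering follows at once.  The order type comes from the information about
the limit: the points of $\E$ with limit ordinal index turn out to be exactly
those of $\E+1$.  So adding $1$ to a point of infinite index multiplies that
index on the left by $\omega$, and this places the integer $k$ at index
$\omega^k$.

Several ingredients come from earlier work.  Induction on the defect in steps of
fixed size, and the bound on the smaller term of a sum, are taken from the proof
of \cite[Theorem~29]{AZ}.  Our shortest expressions of given defect play the
role of the \emph{leaders} of that paper.  The operation $n\mapsto 3^jn+1$
supplies the lower bound here, as it does in \cite{Altman}.  Defects of
expressions were considered by Altman and Arias de Reyna \cite{AA}, who proved
that $\E=\overline{\D}$, that the set of limit points of this set is $\E+1$, and
the resulting shift relation for indices (Proposition~\ref{shift} below).  They
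obtained these facts by building on Theorem~\ref{main} and the theory of
low-defect polynomials.  Finally, passing from a sequence of terms to sequences
of immediate subterms is a familiar device, found for instance in
Nash-Williams's proof of Kruskal's theorem \cite{NW}.

What is new is that the description of the limit points can be made part of the
induction that proves well-ordering, and that Theorem~\ref{main} can then be
deduced from it.

\subsection{Variant Results}

In Section~\ref{variants} we read off the corresponding theorems for the stable
defects and for $\overline{\D}$, along with the self-similarity theorem of
\cite{AA}.  We do not take up the refinements according to $\cpx{n}$ modulo $3$.
Nor does our argument list or count the numbers of bounded defect; for such
purposes, as in the recent work of Konyagin and Oganesyan \cite{KO}, one still
turns to \cite{AZ}.

\section{Properties of the defect}
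\label{secdft}

We first extend the defect from numbers to expressions, as in \cite{AA}.

\begin{defn}
An \emph{expression} is either the symbol $1$, or a formal sum $A+B$ or formal
product $A\cdot B$ of two expressions.  For an expression $T$, let $|T|$ be the
number of ones in $T$ and let $v(T)$ be its value.  Define
\[ \dft(T):=|T|-3\log_3 v(T), \qquad
   \E:=\{\dft(T): T\text{ an expression}\}. \]
\end{defn}

Thus $\cpx{n}$ is the minimum of $|T|$ subject to $v(T)=n$.  Note that there are
only finitely many expressions with a given number of ones.

Directly from the definition, we have
\begin{align}
\label{prod}
\dft(A\cdot B)&=\dft(A)+\dft(B),\\
\label{sum}
\dft(A+B)&=\dft(A)+\rho(A,B),
\end{align}
where
\[ \rho(A,B):=|B|-3\log_3\left(1+\frac{v(B)}{v(A)}\right). \]
Exchanging the terms of a sum affects neither its value nor its number of ones,
so we always write sums $A+B$ with $v(A)\ge v(B)$.  We also fix the constant
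\[ \eps:=2-3\log_3 2=\log_3(9/8), \]
which satisfies $0<\eps<1$.

\begin{prop}
\label{props}
The following hold.
\begin{enumerate}
\item The set $\E$ is closed under addition and contains every nonnegative
integer.  In particular, $\E+1\subseteq\E$.
\item $\E\setminus(\E+1)\subseteq\D\subseteq\E$.
\item If $v(A)\ge v(B)$ and $v(A+B)\ge4$, then $\rho(A,B)\ge|B|-2$ and
$\rho(A,B)\ge\eps$.
\item Every element of $\E$ is either $0$ or at least $\eps$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{prod}, since the expressions $(1+1)+1$ and $1$ have
defects $0$ and $1$.

For part (2), a shortest expression for $n$ has defect $\dft(n)$, so
$\D\subseteq\E$.  Any longer expression for $n$ has defect $\dft(n)+j$ with $j$
a positive integer, and this lies in $\E+1$ by part (1).

For part (3), the inequality $v(B)\le v(A)$ gives
\[ \rho(A,B)\ge|B|-3\log_3 2=|B|-2+\eps. \]
This proves the first bound, and also the second unless $|B|=1$.  In that case
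$v(B)=1$ and $v(A)\ge3$, so $\rho(A,B)\ge1-3\log_3(4/3)=2\eps$.

For part (4), we prove the claim for $\dft(T)$ by induction on $|T|$.  Let
$n=v(T)$.  If $n\le3$, then $|T|\ge n$, because the only expressions with fewer
than three ones are $1$, $1\cdot1$, and $1+1$.  So $\dft(T)$ is a nonnegative
integer plus $n-3\log_3 n$.  The latter equals $1$, $\eps$, $0$ for $n=1,2,3$
respectively, and the claim follows.  If $n\ge4$, then $T$ is a product or a
sum.  For a product, the claim follows from \eqref{prod} and the inductive
hypothesis.  For a sum $A+B$, the inductive hypothesis gives $\dft(A)\ge0$, so
$\dft(T)\ge\eps$ by \eqref{sum} and part (3).
\end{proof}

Part (4) contains Selfridge's bound.  The gap above $0$ is also well known; it
can be read off from the results of Selfridge and Rawsthorne \cite{Guy,Raws}.

\section{Tame sequences}
\label{sectame}

We now determine how elements of $\E$ can accumulate.  All sequences are
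infinite.

\begin{defn}
A sequence of real numbers is \emph{tame} if either it is constant with value in
$\E$, or it is strictly increasing and converges to an element of $\E+1$.
\end{defn}

In the second case the terms themselves need not lie in $\E$.  A subsequence of
a tame sequence is tame.  So is the termwise sum of two tame sequences, by
Proposition~\ref{props}(1).  Indeed, if both are constant, the sum is constant
with value in $\E$.  Otherwise, one increases strictly to a limit in $\E+1$ and
the other is nondecreasing with limit in $\E$, so the sum increases strictly to
a limit in $\E+1$.

\begin{thm}
\label{tame}
Every bounded sequence in $\E$ has a tame subsequence.
\end{thm}

\begin{proof}
We show by induction on the integer $m\ge1$ that this holds for every sequence
$(x_i)$ in $\E$ whose terms are all less than $m\eps$.  If $m=1$, every term is
$0$ by Proposition~\ref{props}(4).  So let $m\ge2$.

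If some value occurs infinitely often, we are done.  Otherwise, after passing to
a subsequence, the $x_i$ are distinct.  Among the expressions of defect $x_i$,
let $T_i$ be one with the fewest ones.  The $T_i$ are distinct, so
$|T_i|\to\infty$; as their defects are bounded, also $v(T_i)\to\infty$.  Passing
to a subsequence again, we may assume that the values $v(T_i)$ are at least $4$
and strictly increasing, and that the $T_i$ are either all products or all sums.

\smallskip
\emph{Case 1: $T_i=A_i\cdot B_i$ for all $i$.}  By \eqref{prod},
\[ x_i=\dft(A_i)+\dft(B_i). \]
Neither factor has defect $0$, or else the other factor would have defect $x_i$
and fewer ones than $T_i$.  By Proposition~\ref{props}(4), both factors have
defect at least $\eps$, and therefore both have defect at most
$x_i-\eps<(m-1)\eps$.  By the inductive hypothesis we can pass to a subsequence
along which $\dft(A_i)$ is tame, and then to a further one along which
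$\dft(B_i)$ is tame as well.  Along this subsequence $x_i$ is tame.

\smallskip
\emph{Case 2: $T_i=A_i+B_i$ for all $i$, with $v(A_i)\ge v(B_i)$.}  Put
$\rho_i=\rho(A_i,B_i)$.  By \eqref{sum},
\[ x_i=\dft(A_i)+\rho_i. \]
Parts (3) and (4) of Proposition~\ref{props} give
$|B_i|-2\le\rho_i\le x_i<m\eps$.  So there are only finitely many possibilities
for $B_i$, and we can pass to a subsequence along which $B_i$ is a fixed
expression $B$.  Then $v(A_i)=v(T_i)-v(B)$ increases strictly to infinity, and
so
\[ \rho_i=|B|-3\log_3\left(1+\frac{v(B)}{v(A_i)}\right) \]
increases strictly to $|B|$.  This limit is a positive integer and hence lies in
$\E+1$, so $(\rho_i)$ is tame.  Moreover, $\rho_i\ge\eps$ by
Proposition~\ref{props}(3), so $\dft(A_i)<(m-1)\eps$.  By the inductive
hypothesis, $\dft(A_i)$ is tame along some subsequence.  Along this subsequence
$x_i$ is tame.
\end{proof}

Conversely, every point of $\E+1$ does occur as a limit.

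\begin{cor}
\label{limits}
A real number is the limit of a strictly increasing sequence in $\E$ if and only
if it belongs to $\E+1$.
\end{cor}

\begin{proof}
A convergent, strictly increasing sequence in $\E$ has a tame subsequence by
Theorem~\ref{tame}.  This subsequence is not constant, so the limit is in
$\E+1$.

For the converse, let $T$ be an expression, and let $T_j$ be the product of $T$
with $j$ copies of $(1+1)+1$.  Then $\dft(T_j)=\dft(T)$ and $v(T_j)=3^jv(T)$, so
by \eqref{sum},
\[ \dft(T_j+1)=\dft(T)+1-3\log_3\left(1+\frac{1}{3^jv(T)}\right). \]
As $j\to\infty$, this increases strictly to $\dft(T)+1$.
\end{proof}

\section{Well-ordering of defects}
\label{secwo}

It remains to translate these results into statements about ordinals.

\begin{prop}
\label{wo}
The set $\E$ is well-ordered.
\end{prop}

\begin{proof}
Since $\E\subseteq[0,\infty)$, a strictly decreasing sequence in $\E$ would be
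bounded.  It would have no tame subsequence, contrary to Theorem~\ref{tame}.
\end{proof}

Let $\lambda$ be the order type of $\E$, and list the elements of $\E$ in
increasing order as $e(\alpha)$, for $\alpha<\lambda$.  Thus $e(0)=0$, and
$\E\cap[0,e(\alpha))$ has order type $\alpha$.

We do not count $0$ as a limit ordinal.  The limit ordinals are then the
ordinals $\omega\beta$ with $\beta\ge1$, so the map
$\alpha\mapsto\omega(1+\alpha)$ lists them in increasing order.

\begin{prop}
\label{shift}
Let $\alpha<\lambda$.
\begin{enumerate}
\item We have $e(\alpha)\in\E+1$ if and only if $\alpha$ is a limit ordinal, and
in that case $e(\alpha)=\sup_{\beta<\alpha}e(\beta)$.
\item We have $\omega(1+\alpha)<\lambda$ and $e(\omega(1+\alpha))=e(\alpha)+1$.
\end{enumerate}
\end{prop}

\begin{proof}
For part (1), suppose first that $e(\alpha)\in\E+1$.  By Corollary~\ref{limits},
$e(\alpha)$ is a limit of smaller elements of $\E$, so $\alpha$ is neither $0$
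nor a successor.  Now suppose that $\alpha$ is a limit ordinal, and let
$s=\sup_{\beta<\alpha}e(\beta)\le e(\alpha)$.  This supremum is not attained, so
$s\in\E+1\subseteq\E$ by Corollary~\ref{limits}.  But $e(\alpha)$ is the least
element of $\E$ exceeding every $e(\beta)$ with $\beta<\alpha$.  Hence
$e(\alpha)=s\in\E+1$.

For part (2), write $e(\alpha)+1=e(\gamma)$ with $\gamma<\lambda$.  The elements
of $\E+1$ below $e(\gamma)$ form a translate of $\E\cap[0,e(\alpha))$, and so
have order type $\alpha$.  By part (1), $\gamma$ is therefore a limit ordinal,
and the limit ordinals below it have order type $\alpha$.  That is,
$\gamma=\omega(1+\alpha)$.
\end{proof}

The main theorem now follows.

\begin{proof}[Proof of Theorem~\ref{main}]
Since $\D\subseteq\E$, the set $\D$ is well-ordered by Proposition~\ref{wo}.

Proposition~\ref{shift}(2) with $\alpha=0$ gives $e(\omega)=1$.  For $k\ge1$ we
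have $\omega(1+\omega^k)=\omega^{k+1}$, so the same proposition shows
inductively that $\omega^k<\lambda$ and
\begin{equation}
\label{omegak}
e(\omega^k)=k\qquad(k\ge1).
\end{equation}
Thus $\E\cap[0,k)$ has order type $\omega^k$, and its subset $\D\cap[0,k)$ has
order type at most $\omega^k$.

On the other hand, let $\alpha<\omega^k$.  Then $\alpha+1<\omega^k$, so
$e(\alpha+1)<k$.  Also $e(\alpha+1)\in\E\setminus(\E+1)\subseteq\D$, by
Propositions~\ref{shift}(1) and \ref{props}(2).  So $\alpha\mapsto e(\alpha+1)$
is a strictly increasing map from $\omega^k$ into $\D\cap[0,k)$, and the order
type of this set is exactly $\omega^k$.

Finally, $\D$ is the union of its initial segments $\D\cap[0,k)$, so its order
type is $\sup_k\omega^k=\omega^\omega$.
\end{proof}

\section{Variants of the main theorem}
\label{variants}

Following \cite{AZ,Altman}, call $n$ \emph{stable} if $\cpx{3^jn}=\cpx{n}+3j$
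for all $j\ge0$, and let $\Dst$ be the set of defects of stable numbers.  For a
set $S$ of real numbers, write $\overline{S}$ for its closure and $S'$ for its
set of limit points.  With almost no further work we recover the closure and
self-similarity theorems of \cite{AA}.

\begin{thm}[Altman and Arias de Reyna]
\label{selfsim}
We have $\overline{\Dst}=\overline{\D}=\E$ and
$\overline{\D}'=\overline{\D}+1$.
\end{thm}

\begin{proof}
A limit point of $\E$ is the limit of a sequence of distinct elements of $\E$,
so it lies in $\E+1$ by Theorem~\ref{tame}.  Together with
Corollary~\ref{limits}, this gives $\E'=\E+1\subseteq\E$.  In particular, $\E$
is closed.

We always have $\cpx{3^jn}\le\cpx{n}+3j$.  So if $n$ is not stable, then
$\dft(n)-\dft(3^jn)$ is a positive integer for some $j$, and $\dft(n)\in\E+1$.
Proposition~\ref{props}(2) therefore sharpens to
\begin{equation}
\label{sandwich}
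\E\setminus(\E+1)\subseteq\Dst\subseteq\D\subseteq\E.
\end{equation}
By Proposition~\ref{shift}(1), each $e(\alpha)$ either lies in
$\E\setminus(\E+1)$, or is the supremum of the points $e(\beta+1)$ with
$\beta<\alpha$, which all lie there.  Hence each of the four sets in
\eqref{sandwich} has closure $\E$.
\end{proof}

We also obtain the following variants from \cite[Section~7]{Altman}.

\begin{cor}
The sets $\Dst$ and $\overline{\D}$ are well-ordered with order type
$\omega^\omega$.  For every integer $k\ge1$, the set $\Dst\cap[0,k)$ has order
type $\omega^k$, and $\overline{\D}\cap[0,k]$ has order type $\omega^k+1$.
\end{cor}

\begin{proof}
The only fact about $\D$ used in the proof of Theorem~\ref{main} is that it lies
between $\E\setminus(\E+1)$ and $\E$.  By \eqref{sandwich} and
Theorem~\ref{selfsim}, that proof applies to $\Dst$ and to $\overline{\D}=\E$ as
well.  The last assertion follows from \eqref{omegak}.
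\end{proof}

\end{document}
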